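\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Long-range forces and sharp bounds on the fine structure of the diffraction peak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
We determine how large an oscillation of the elastic hadron amplitude can be in a finite range of momentum transfer. Unitarity and a bound on the absorptive part at one positive value of $t$ give an explicit limit at every energy, which is attained up to a power of the number of half-periods. An exponentially small limit also holds when Coulomb and Yukawa forces of arbitrary range are included to all orders of the eikonal. It leads to a sum rule for $d\sigma/dt$ that needs no fitted background. For generous values of the inputs, an oscillation with a half-period of 12~MeV across the UA4/2 range has an amplitude below $5\cdot10^{-7}$~GeV$^{-2}$, whereas about $0.15$~GeV$^{-2}$ has been reported.}

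\vspace{0.5cm}

The theorem of Auberson, Kinoshita and Martin on the zeros of the near-forward amplitude \cite{akm} has prompted several searches for periodic structure in $q=\sqrt{-t}$ \cite{gns}. Selyugin and Cudell \cite{sc} found that fits to many $pp$ and $\bar pp$ data sets improve if one adds a real term
\be
F_{osc}=h_{osc}\sin[\pi(\phi+q/dq)],\qquad dq\simeq12\ {\rm MeV},\quad h_{osc}\simeq0.15\ {\rm GeV}^{-2}.
\label{osc}
\ee
They ascribed it to a long-range potential, possibly electromagnetic. The distance involved is $R=\pi/dq\simeq52$~fm. At 13~TeV no short-period signal was found \cite{graf1}, but a much longer period has been reported \cite{sel19,graf2}, and the question is regarded as open \cite{sel26}. The closest theoretical study is that of Grafstr\"om, Martin and Ryskin \cite{gmr}. They related the periods to very large impact parameters, and noted that trial exchanges with masses of 10--50~MeV gave no oscillations. Here we replace the trial of particular models by inequalities valid for whole classes of interactions.

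As in \cite{sc}, we neglect spin and real-photon emission, and write $d\sigma/dt=\pi|F|^2$. We treat distinguishable particles, such as $\bar pp$. Let $k$ be the c.m.\ momentum, $\theta$ the scattering angle and $x=k\theta$, so that $q=2k\sin(x/2k)\simeq x$ in the diffraction peak. The hadronic amplitude and the unitarity condition are
\be
F_N=\frac1{k^2}\sum_{l\ge0}(2l+1)f_l\,P_l(\cos\theta),\qquad |f_l|^2\le\im f_l .
\label{pw}
\ee
Our only other assumption on $F_N$ is that its absorptive part at the point $t_0=4k^2\sinh^2(m/k)\simeq4m^2$ does not exceed a number $A$:
\be
\frac1{k^2}\sum_{l\ge0}(2l+1)\,\im f_l\;P_l\big(\cosh(2m/k)\big)\le A .
\label{A}
\ee
With $t_0$ below the two-pion threshold, this is the usual input of the Froissart--Martin bound \cite{martin}. An energy integral of the same quantity controls the finite-energy versions of that bound \cite{cgg}.

Take any points $0<x_0<\dots<x_N<\pi k$, with $N\ge1$. We say that the real part of $F$ oscillates with amplitude $h$ about a background $F_0$ if, for one choice of the overall sign,
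\be
\pm(-1)^j\,\re[F(x_j)-F_0(x_j)]\ge h,\qquad j=0,\dots,N,
\label{alt}
\ee
and likewise for the imaginary part. For (\ref{osc}), the $x_j$ are the extrema of the sine and $h=h_{osc}$. Bessel functions, damped waves and waves periodic in $t$ are covered as well.

The strip $|\im x|<\mu$ corresponds to an ellipse $E_\mu$ in the $t$ plane. With $T(u)=\tanh(\pi u/4\mu)$, we define
\begin{gather}
d_\mu(x,y)=\prod_{n=-\infty}^{\infty}\big|T(x-y+2\pi kn)\,T(x+y+2\pi kn)\big|,
\label{d}\\
\Pi_\mu=\min_p\prod_{j\ne p}d_\mu(x_j,x_p).
\label{Pi}
\end{gather}
Our first result is the following. {\it Let $F_N$ obey (\ref{pw}) and (\ref{A}), let $0<\mu<m$, and let $F_0$ be analytic in $E_\mu$ with $|F_0|\le C_0$. Then any oscillation of $\re F_N$ satisfies}
\be
h\le(C_N+C_0)\,\Pi_\mu,\qquad
C_N=2^{(m-\mu)/2m}\sqrt A\left(\frac1{m-\mu}+\frac{\sqrt2}{k}\right).
\label{re}
\ee
{\it If $F_0$ is analytic in $E_{2m}$ with $|F_0|\le C_0$, any oscillation of $\im F_N$ satisfies}
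\be
h\le(A+C_0)\,\Pi_{2m}.
\label{im}
\ee

The tools of the proof are classical. Analyticity has long been used to count the zeros of amplitudes \cite{bessis,akm} and conformal maps to parametrise them \cite{cd}, and Blaschke products are known to solve the related extremal problems for bounded analytic functions \cite{fm}. To our knowledge, the resulting two-sided bounds for unitary amplitudes, and their extension to long-range forces, have not been given before.

We start with a sum rule. Let $\Phi$ be analytic and bounded in a bounded, simply connected domain, symmetric about the real axis, which contains our points. Fix an index $p$ and map the domain onto the disc $|z|<1$, so that the points have real images $z_j$, with $z_p=0$. The $z_j$ form a monotonic sequence, and the invariant distance $d(x_i,x_j)=|z_i-z_j|/(1-z_iz_j)$ does not depend on the choice of the map. The product
\[
{\cal B}(z)=\prod_{j=0}^N\frac{z-z_j}{1-z_jz}
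\]
has modulus one on $|z|=1$, and the residues of $1/{\cal B}$ alternate in sign. Integrating $\Phi/{\cal B}$ over circles whose radius tends to one, we get
\be
\Big|\sum_{j=0}^N(-1)^jW_j\,\Phi(x_j)\Big|\le\sup|\Phi|,\qquad
W_j=\frac{1-d(x_j,x_p)^2}{\prod_{i\ne j}d(x_i,x_j)}>0 .
\label{sum}
\ee
If $\pm(-1)^j\re\Phi(x_j)\ge h>0$ for all $j$, the left-hand side is at least $hW_p$. Hence
\be
h\le\sup|\Phi|\,\prod_{j\ne p}d(x_j,x_p).
\label{lem}
\ee

For $E_\mu$ the invariant distance is (\ref{d}). Indeed, without the modulus signs that product is even and $2\pi k$-periodic in $x$, so it is an analytic function of $t$. It has one simple zero in $E_\mu$. It has modulus one on the boundary, because $|\tanh(u\pm i\pi/4)|=1$ for real $u$. It therefore maps $E_\mu$ conformally onto the disc, and sends the point $y$ to the origin.

It remains to bound the amplitude in $E_\mu$. Recall that $P_l(\cos\theta)=\sum_{|n|\le l}c_{ln}e^{in\theta}$, where $c_{ln}=c_{l,-n}\ge0$, $\sum_nc_{ln}=1$ and $\sum_nn^2c_{ln}=P_l'(1)=l(l+1)/2$. Write $p_l(\mu)=P_l(\cosh(\mu/k))$. Then $|P_l(\cos\theta)|\le p_l(\mu)\le e^{l\mu/k}$ in $E_\mu$. Jensen's inequality, applied to the concave function $y^{\mu/2m}$ and to the convex function $\cosh\sqrt y$, gives
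\[
p_l(\mu)\le p_l(2m)^{\mu/2m},\qquad
p_l(2m)\ge\cosh\frac{m\sqrt{2l(l+1)}}{k}\ge\frac12\,e^{\sqrt2\,ml/k}.
\]
Thus $p_l(\mu)^2/p_l(2m)\le2^{1-\mu/m}e^{-\epsilon l}$, with $\epsilon=\sqrt2(m-\mu)/k$. For any $\epsilon>0$,
\be
\sum_l(2l+1)e^{-\epsilon l}=\frac{1+e^{-\epsilon}}{(1-e^{-\epsilon})^2}\le2\Big(1+\frac1\epsilon\Big)^2 .
\label{geo}
\ee
The Schwarz inequality, with (\ref{pw}) and (\ref{A}), now yields
\be
\frac1{k^2}\sum_l(2l+1)|f_l|\,p_l(\mu)\le
\left[\frac A{k^2}\sum_l(2l+1)\frac{p_l(\mu)^2}{p_l(2m)}\right]^{1/2}\le C_N .
\label{CN}
\ee
So $F_N$ is analytic in $E_\mu$ with $|F_N|\le C_N$, and (\ref{lem}) with $\Phi=F_N-F_0$ proves (\ref{re}). The absorptive part $F_{abs}=k^{-2}\sum(2l+1)\,\im f_l\,P_l(\cos\theta)$ is analytic and bounded by $A$ in $E_{2m}$. Taking $\Phi=F_{abs}+iF_0$ proves (\ref{im}).

Our second result is that the products $\Pi_m$ and $\Pi_{2m}$ give the true size of the largest oscillation. {\it Let $h_{\rm Re}$ and $h_{\rm Im}$ be the suprema of $h$ over all amplitudes obeying (\ref{pw}) and (\ref{A}), with backgrounds analytic and bounded by $A$ in $E_{2m}$. Then, for every $N$ and every choice of points,}
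\be
\frac{c}{N^2}\,\Pi_m\le h_{\rm Re}\le c'N\,\Pi_m,\qquad
\frac{c}{N^3}\,\Pi_{2m}\le h_{\rm Im}\le2A\,\Pi_{2m},
\label{sharp}
\ee
{\it where $c,c'>0$ depend only on $k$, $m$ and $A$. The lower bounds are reached with a vanishing and a monotonic background, respectively.}

To prove this, note that $|\partial_\mu\ln|T(u)||=y/(\mu\sinh y)$, with $y=\pi|u|/2\mu$. The sum of these quantities over the factors of (\ref{d}) is bounded, uniformly in the points and in $m/2\le\mu\le4m$. A change of $\mu$ of order $m/N$ therefore changes $\Pi_\mu$ by a bounded factor. The upper bounds follow from (\ref{re}) at $\mu=m-m/(2N)$, and from (\ref{im}).

For the lower bounds, take $\nu>m$ and map $E_\nu$ onto the disc. Let ${\cal B}_j$ be the product ${\cal B}$ without its $j$-th factor, and put
\[
\Psi=\frac{\Pi_\nu}{N+1}\sum_{j=0}^N(-1)^j\frac{{\cal B}_j(z)}{{\cal B}_j(z_j)}
=\frac1{k^2}\sum_l(2l+1)a_lP_l(\cos\theta).
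\]
Then $\Psi(x_j)=(-1)^j\Pi_\nu/(N+1)$, the $a_l$ are real, and $|\Psi|\le1$ in $E_\nu$. The coefficient of $\cos n\theta$ in $\Psi$ is thus at most $2r^n$ in modulus, where $r=e^{-\nu/k}$. Only the terms with $n\ge l$ contribute to $a_l=\frac12k^2\int_{-1}^1\Psi P_l\,d\cos\theta$, so that
\[
|a_l|\le Dr^l,\qquad D=2k^2/(1-e^{-m/k}).
\]

For the real part we choose $\nu=m(1+1/N)$ and
\[
f_l=\lambda a_l+2i\lambda^2a_l^2 .
\]
Unitarity holds if $0<\lambda D\le1/2$. By (\ref{geo}), the left-hand side of (\ref{A}) is at most $4\lambda^2D^2(1/k+N/2m)^2$. We may therefore take $\lambda$ equal to a constant times $1/N$. Since $\re F_N=\lambda\Psi$, this gives the first lower bound.

For the imaginary part we choose $\nu=2m(1+1/N)$ and
\[
f_l=i\lambda(Dr^l+a_l).
\]
Unitarity again holds if $0<\lambda D\le1/2$. The left-hand side of (\ref{A}) is at most $4\lambda D(1/k+N/2m)^2$, so we may take $\lambda$ equal to a constant times $1/N^2$. Now $F_N=F_0+i\lambda\Psi$, where
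\[
F_0=\frac{i\lambda D}{k^2}\sum_l(2l+1)r^lP_l(\cos\theta)
=\frac{i\lambda D\,(1-r^2)}{k^2\,(1-2r\cos\theta+r^2)^{3/2}} .
\]
The same estimate bounds $|F_0|$ by $A$ in $E_{2m}$, and $\im F_0$ decreases with $\theta$. This completes the proof of (\ref{sharp}). Conditions (\ref{pw}) and (\ref{A}) are convex, so these examples can be mixed, with any fixed weight, into a realistic diffraction peak.

The exponent has a closed form when the points are spaced by $dq$ and fill a window $0<q<Q$. As $dq\to0$, the quantity $-dq\,\ln\Pi_\mu$ tends to the maximum over $q$ of $-\int_0^Q\ln d_\mu(x(q'),x(q))\,dq'$. The Riemann sums converge uniformly in $q$, since the singularity is only logarithmic. For $k\to\infty$ we have $x\to q$, and only $n=0$ survives in (\ref{d}). Using $-\ln\tanh y=2\sum_{n\ {\rm odd}}e^{-2ny}/n$, we find that the integral is
\[
\pi\mu-\frac{4\mu}\pi\sum_{n\ {\rm odd}}\frac{e^{-n\pi(Q-q)/2\mu}+e^{-n\pi(Q+q)/2\mu}}{n^2},
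\]
which is largest at $q=0$. Hence, in the limit $R=\pi/dq\to\infty$ followed by $k\to\infty$,
\begin{gather}
\frac{\ln h_{\rm Re}}R\to-m\,\kappa\Big(\frac Qm\Big),\qquad
\frac{\ln h_{\rm Im}}R\to-2m\,\kappa\Big(\frac Q{2m}\Big),
\label{rate}\\
\kappa(y)=1-\frac8{\pi^2}\sum_{n=1,3,5,\dots}\frac{e^{-n\pi y/2}}{n^2}.\nonumber
\end{gather}
One has $\kappa<1$ for every finite window, for instance $\kappa(1)\simeq0.83$. The familiar estimate $e^{-mR}$, read off from a Yukawa tail at impact parameter $R$, is therefore not a valid bound in a finite range of $q$. Exponentially larger oscillations exist, and (\ref{rate}) gives their exact rate.

\section{Potentials at large distance}

Condition (\ref{A}) fails for photon exchange and for any other light exchange, which are the mechanisms considered in \cite{sc,gmr}. We therefore add an arbitrary superposition of Yukawa potentials,
\be
V(r)=v\int\frac{e^{-Mr}}{r}\,d\omega(M),\qquad\int|d\omega|\le g .
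\label{V}
\ee
Here $v$ is the relative velocity and $\omega$ is a real measure on $M\ge0$, which may change sign and depend on the energy. The Coulomb force has weight $\pm\alpha/v$ at $M=0$. Vacuum polarisation, Debye screening, new light bosons and the light modes of a Kaluza--Klein tower are also of this form. Short-range components, such as form-factor corrections, can be left in the $f_l$.

The eikonal of (\ref{V}) is
\[
\chi(b)=\chi_0-2\int[K_0(Mb)-K_0(Mb_0)]\,d\omega(M),
\]
where $\chi_0$ is real, $b_0>0$, and the bracket means $-\ln(b/b_0)$ at $M=0$. As usual in Coulomb--hadron interference \cite{cahn}, we add the phases, so that
\begin{gather}
F=F_L+\frac1{k^2}\sum_l(2l+1)\,e^{i\chi_l}f_l\,P_l(\cos\theta),
\label{full}\\
F_L=-i\int_0^\infty b\,db\,J_0(qb)\,[e^{i\chi(b)}-1]
=-\frac1{q^2}\int_0^\infty J_1(y)\,U(y/q)\,dy .
\label{FL}
\end{gather}
Here $U=ue^{i\chi}$ and $u=b\chi'(b)$. The last form of (\ref{FL}) follows by partial integration, and defines $F_L$ at $q>0$ when the first exists only as a distribution. The $f_l$ obey (\ref{pw}) and (\ref{A}), and the $\chi_l$ may be any real numbers. For a pure Coulomb force, $F_L$ is the exact Rutherford amplitude up to a constant phase. For other potentials, the eikonal form of $F_L$ is part of our assumptions.

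Amplitudes of Yukawa superpositions are known to be analytic in a cut $t$ plane \cite{bgkt}. We need an explicit bound that is uniform in the masses, down to $M=0$. {\it For every measure $\omega$ obeying (\ref{V}), $F_L$ is analytic for $\re q>0$, and}
\be
|F_L(q)|\le\frac{g\,(3.1+4.2\,g)\,e^{\pi g}}{(\re q)^2}.
\label{FLb}
\ee

To see this, let $\re b>0$ and $\gamma=\re b/|b|$. The function $\im K_0$ is harmonic and bounded in the right half-plane, and equals $\mp\frac\pi2J_0(y)$ at the points $\pm iy$. By the maximum principle $|\im K_0|\le\pi/2$, and so $|e^{i\chi}|\le e^{\pi g}$. Next, $|K_n(z)|\le K_n(\re z)$, while for $y>0$ one has $yK_1(y)\le1$ and $y^2K_0(y)\le y^2K_{1/2}(y)<0.52$. It follows that
\begin{align*}
|u|&=2\Big|\int Mb\,K_1(Mb)\,d\omega\Big|\le\frac{2g}\gamma,\\
|bu'|&=2\Big|\int(Mb)^2K_0(Mb)\,d\omega\Big|\le\frac{1.04\,g}{\gamma^2}.
\end{align*}
These bounds also show that $\chi$ is well defined and analytic for $\re b>0$. We split (\ref{FL}) at the first zero $y_0=2.404\ldots$ of $J_0$, and integrate the outer part by parts:
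\[
-q^2F_L=\int_0^{y_0}J_1(y)\,u\,e^{i\chi}\,dy+\int_{y_0}^\infty\frac{J_0(y)}y\,(bu'+iu^2)\,e^{i\chi}\,dy,\qquad b=\frac yq .
\]
We have $\int_0^{y_0}|J_1|\,dy=1$. From $|J_0(y)|\le\sqrt{2/(\pi y)}$ we also have $\int_{y_0}^\infty|J_0|\,dy/y<1.03$. Both integrals therefore converge absolutely and locally uniformly for $\re q>0$, and define the analytic continuation. Their sum is at most $e^{\pi g}[2g+1.03(1.04g+4g^2)]/\gamma^2$ in modulus. Since $|q|\gamma=\re q$, this proves (\ref{FLb}).

Now choose $0<a<x_0$ and consider the rectangle $a<\re x<2\pi k-a$, $|\im x|<\mu<m$. In it,
\[
\re q=2k\sin(\re x/2k)\cosh(\im x/2k)\ge q_a\equiv2k\sin(a/2k),
\]
so that $|F_L|\le C_L\equiv g(3.1+4.2g)e^{\pi g}/q_a^2$. The second term of (\ref{full}) is still bounded by $C_N$, because (\ref{CN}) involves only $|f_l|$. The invariant distance of the rectangle is
\be
\tilde d(x,y)=\prod_{n=-\infty}^\infty\left|\frac{T(x-y+2nL)}{T(x+y-2a+2nL)}\right|,\qquad L=2\pi k-2a .
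\label{dt}
\ee
Indeed, the underlying analytic function has one simple zero and no pole in the rectangle. On the horizontal sides each factor has modulus one. On the left side the modulus of the $n$-th numerator equals that of the denominator of index $-n$, and on the right side that of index $-n-1$.

Let $\tilde\Pi$ be given by (\ref{Pi}) with $\tilde d$ in place of $d_\mu$. Let $w_j=W_j/\sum_iW_i$ be the normalised weights (\ref{sum}) for $\tilde d$ and the minimising $p$. We apply (\ref{lem}) to $F-F_0$, and (\ref{sum}) to the analytic function $\pi F(x)\overline{F(\bar x)}$. This gives our third result. {\it For the amplitude (\ref{full}), and any background analytic and bounded by $C_0$ in the rectangle, an oscillation of the real or of the imaginary part satisfies}
\be
h\le(C_N+C_L+C_0)\,\tilde\Pi .
\label{main}
\ee
{\it Moreover, the cross section obeys the sum rule}
\be
\Big|\sum_{j=0}^N(-1)^jw_j\,\frac{d\sigma}{dt}(x_j)\Big|\le\pi\,(C_N+C_L)^2\,\tilde\Pi .
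\label{rule}
\ee

The sum rule refines the comparison of even and odd intervals used in \cite{sc}. There, a fitted exponential has to be subtracted first. The weights $w_j$ suppress every admissible cross section at once, including the Coulomb peak and the interference term, without any knowledge of $\rho$, of the slope or of the Coulomb phase. A modulation $(-1)^jH$ passes through unchanged, since the $w_j$ are positive and sum to one.

We now apply these results to (\ref{osc}), for $\bar pp$ scattering with $k\ge1.1$~GeV, which includes all $\sqrt s\ge2.9$~GeV. We take
\[
m=130\ {\rm MeV},\quad\mu=120\ {\rm MeV},\quad a=12\ {\rm MeV},\quad g=0.01,\quad A=100\ {\rm GeV}^{-2}.
\]
Then $t_0<0.068$~GeV$^2<4m_\pi^2$. The value of $g$ covers the Coulomb force, for which $\alpha/v<0.0077$, and the long-range part of its vacuum polarisation. The quantity $A$ is not measured, and we know of no rigorous numerical bound on it for nucleons. For comparison, an exponential peak with $\sigma_{tot}\le80$~mb and slope $B\le20$~GeV$^{-2}$ extrapolates to $(\sigma_{tot}/4\pi)e^{Bt_0/2}<33$~GeV$^{-2}$.

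These inputs give $C_N<1041$~GeV$^{-2}$ and $C_L<226$~GeV$^{-2}$. As background we take such an exponential, with $|\rho|\le0.4$, plus the Coulomb amplitude with dipole form factors and the logarithmic Bethe phase. In the rectangle $\re t<0.0145$~GeV$^2$ and $|q|\ge q_a$, so the two terms are below 21 and 120~GeV$^{-2}$. Hence $C_N+C_L+C_0<1500$~GeV$^{-2}$.

Whatever the phase $\phi$, the sine has extrema at $q_j=q_0+j\,dq$, with $dq=12$~MeV and $30\le q_0<42$~MeV. For $N\le25$ we have $1\le x'(q)<1.013$ up to $q_N$, and $\pi\,dq/4\mu=0.07854$. Put $\tau_n=\tanh(0.08\,n)$. In the $n=0$ factor of $\tilde d(x_j,x_p)$, the numerator is at most $\tau_{|j-p|}$. By the concavity of $\tanh$, the denominator is at least $\tau_{j+p+3}/1.019$. The product of the other factors is below $1+10^{-10}$. Therefore, for any $p$,
\be
\tilde\Pi\le1.02^N\prod_{j\ne p}\frac{\tau_{|j-p|}}{\tau_{j+p+3}} .
\label{num}
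\ee
Table~\ref{tab} lists the values of this product and the limits that follow.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$N$ & $|t|_{max}$ & $p$ & bound (\ref{num}) & limit on $h$ & limit in (\ref{rule})\\
 & (GeV$^2$) & & on $\tilde\Pi$ & (GeV$^{-2}$) & (GeV$^{-4}$)\\
\hline
8 & 0.020 & 5 & $1.8\cdot10^{-5}$ & $2.7\cdot10^{-2}$ & $91$\\
12 & 0.035 & 7 & $3.5\cdot10^{-7}$ & $5.3\cdot10^{-4}$ & $1.8$\\
25 & 0.117 & 14 & $3.1\cdot10^{-10}$ & $4.7\cdot10^{-7}$ & $1.6\cdot10^{-3}$\\
\hline
\end{tabular}
\caption{Upper limits for $N$ half-periods of 12~MeV lying between $|t|=0.0009$~GeV$^2$ and $|t|_{max}$, for $A=100$~GeV$^{-2}$ and $g=0.01$.}
\label{tab}
\end{table}

Eight half-periods already exclude $h=0.15$~GeV$^{-2}$ for these inputs. The last window lies within the range of the UA4/2 experiment \cite{ua42}, and there the gap exceeds five orders of magnitude. This conclusion depends very little on the inputs. To allow $h=0.15$~GeV$^{-2}$ in the last row, one would need $A>2\cdot10^{13}$~GeV$^{-2}$ at fixed $g$, or $g>2.4$, over three hundred times the Coulomb strength, at fixed $A$.

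The conflict can also be seen directly in the cross section. At 541~GeV, with $\rho=0.135$ and $B=15.5$~GeV$^{-2}$ \cite{ua42} and $\sigma_{tot}\ge60$~mb, one has $\re F_0>0.6$~GeV$^{-2}$ throughout the window. The interference term $2\pi F_{osc}\re F_0$ then contributes more than $0.56$~GeV$^{-4}$ to the left-hand side of (\ref{rule}). By (\ref{sum}), the terms $\pi|F_0|^2$ and $\pi h_{osc}^2$ contribute less than $10^{-4}$~GeV$^{-4}$. The sum rule is thus violated by a factor of more than 300.

One can also see how the potentials of \cite{sc} produce their oscillations. A potential which is cut sharply at $b\simeq R$ satisfies (\ref{A}), but its outer partial waves enter with a weight $P_l\simeq I_0(2mR)$, where $2mR\simeq68$. The rigid-string profile has, for $b>R$, the representation
\[
\frac1{(b^2-R^2)^2}=\frac1{2R}\int_0^\infty M^2I_1(MR)\,K_0(Mb)\,dM ,
\]
so its spectral weight grows like $e^{MR}$, and $mR\simeq34$. These interactions may look weak in $b$ space, but they carry an exponentially large $A$ or $g$. By (\ref{main}), no change of shape can remove this feature and keep the oscillation.

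\section{Conclusion}

Unitarity and the condition (\ref{A}) fix the largest oscillation of the hadronic amplitude, at any energy and for any set of points, up to a power of the number of half-periods. The exact exponent (\ref{rate}) depends on the width of the observed window. An exponential suppression persists for all Coulomb and Yukawa forces of bounded total strength, whatever their range. We do not claim that this last bound, or our numerical constants, are optimal.

Within the spinless description used for the fits, and unless $A$ or $g$ takes the extreme values found above, a sustained oscillation with the parameters (\ref{osc}) cannot come from the hadronic interaction, from the electromagnetic forces (\ref{V}), or from weakly coupled light exchanges. The bounds become weak when there are only a few half-periods. In particular, they do not exclude the long-period structure reported at 13~TeV. We have not reanalysed any data. The sum rule (\ref{rule}) offers a way to do so without a background model: a significant violation would signal either an instrumental effect or a failure of one of the stated assumptions.

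\begin{thebibliography}{99}
\bibitem{akm} G. Auberson, T. Kinoshita, A. Martin, Phys. Rev. D {\bf 3}, 3185 (1971).
\bibitem{gns} P. Gauron, B. Nicolescu, O.V. Selyugin, Phys. Lett. B {\bf 397}, 305 (1997).
\bibitem{sc} O.V. Selyugin, J.-R. Cudell, {\it Long-range potential and the fine structure of the diffraction peak}, arXiv:1011.4177.
\bibitem{graf1} P. Grafstr\"om, arXiv:2307.15445.
\bibitem{sel19} O.V. Selyugin, Phys. Lett. B {\bf 797}, 134870 (2019).
\bibitem{graf2} P. Grafstr\"om, arXiv:2401.16115.
\bibitem{sel26} O.V. Selyugin, arXiv:2603.01277.
\bibitem{gmr} P. Grafstr\"om, A.D. Martin, M.G. Ryskin, Eur. Phys. J. C {\bf 84}, 787 (2024), arXiv:2405.07802.
\bibitem{martin} A. Martin, Phys. Rev. {\bf 129}, 1432 (1963); Nuovo Cim. A {\bf 42}, 930 (1966).
\bibitem{cgg} M. Correia, A. Georgoudis, A.L. Guerrieri, {\it Bootstrapping the Froissart bound at finite energy}, arXiv:2612.45479.
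\bibitem{bessis} J.D. Bessis, Nuovo Cim. A {\bf 45}, 974 (1966).
\bibitem{cd} R.E. Cutkosky, B.B. Deo, Phys. Rev. {\bf 174}, 1859 (1968); S. Ciulli, Nuovo Cim. A {\bf 61}, 787 (1969).
\bibitem{fm} S.D. Fisher, C.A. Micchelli, Duke Math. J. {\bf 47}, 789 (1980).
\bibitem{cahn} R. Cahn, Z. Phys. C {\bf 15}, 253 (1982).
\bibitem{bgkt} R. Blankenbecler, M.L. Goldberger, N.N. Khuri, S.B. Treiman, Ann. Phys. {\bf 10}, 62 (1960).
\bibitem{ua42} C. Augier et al. (UA4/2 Collaboration), Phys. Lett. B {\bf 316}, 448 (1993).
\end{thebibliography}

\end{document}
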